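\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\den}{\operatorname{den}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\A}{\mathfrak A}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathbf d}

\title{Counting cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count cluster variables of bounded degree. For almost every quiver with $n\ge3$ vertices, the number of cluster variables with denominator of degree at most $D$ is asymptotic to $C(\log D)^{2n-4}$, or to $C(\log D)^{2n-3}$ in the acyclic case. The growth $(\log D)^{2n-4}$ is the slowest possible for a connected quiver of infinite type.
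\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A skew-symmetric cluster algebra~\cite{FZ1} is determined by a quiver $Q$ without loops and $2$-cycles. Its generators, the \emph{cluster variables}, are produced from an initial cluster by mutations, and each of them is a Laurent polynomial in that cluster. The algebras with finitely many cluster variables were classified in~\cite{FZ2}. For all other algebras one can ask how fast the set of cluster variables grows.

One way to measure growth is by the number of mutations. This was done by Fomin, Shapiro and Thurston~\cite{FST} for surfaces and completed by Felikson, Shapiro, Thomas and Tumarkin~\cite{FSTT}: the growth is polynomial for an explicit list of algebras and exponential otherwise. In particular, all mutation-infinite algebras fall into a single class. The number of mutations also says little about the variables themselves, whose degrees may be exponential or doubly exponential in it.

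In this paper we measure growth by size. Let $\den x$ be the degree of the denominator of a cluster variable $x$, written as a reduced fraction in the initial cluster of the coefficient-free algebra $\A(Q)$. Put
\begin{align*}
V_Q(D)&=\#\{\text{cluster variables $x$ with $\den x\le D$}\},\\
N_Q(R)&=\#\{\text{quivers mutation-equivalent to $Q$ with at most $R$ arrows}\},
\end{align*}
where quivers are counted up to isomorphism.

The model for such questions is Zagier's theorem~\cite{Z} that there are asymptotically $C(\log R)^2$ Markov triples below $R$. It computes $N_Q$ for the oriented triangle with triple arrows. McShane and Rivin~\cite{MR} interpreted this count in terms of simple geodesics on a punctured torus, and Mirzakhani~\cite{M} counted simple geodesics on all hyperbolic surfaces. A mutation-infinite quiver does not come from a triangulated surface, and it is not clear in advance what should replace the exponent $2$ in higher rank. For the Markov--Hurwitz equations, for instance, the exponent is in general not an integer~\cite{GMR}. As far as we know, the orders of growth of $V_Q$ and $N_Q$ were not known for any connected mutation-infinite quiver with more than three vertices.

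The \emph{weight} of a pair of vertices is the number of arrows between them. We call a quiver \emph{expanding} if all its weights are at least $3$ and no single mutation decreases any of them. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $Q$ be a quiver with $n\ge3$ vertices that is mutation-equivalent to an expanding quiver $Q_*$. There is a constant $C>0$ such that
\begin{enumerate}
\item if $Q_*$ contains an oriented cycle, then $V_Q(D)\sim C(\log D)^{2n-4}$;
\item if $Q_*$ is acyclic, then $V_Q(D)\sim C(\log D)^{2n-3}$.
\end{enumerate}
In both cases $N_Q(R)\asymp(\log R)^{2n-4}$.
\end{theorem}

Almost every quiver is expanding. Indeed, choose the entries of the exchange matrix above the diagonal independently and uniformly in $[-M,M]\cap\mathbb Z$. With probability tending to $1$ as $M\to\infty$, all weights are at least $\max(3,\sqrt{2M})$, and this suffices (see Section~\ref{sec-forks}).

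The exponent in Theorem~\ref{thm-main} gives a lower bound that needs no assumption on the weights. So there is a gap above each of the two finiteness conditions, and Theorem~\ref{thm-main} shows that its size is sharp.

\begin{theorem}\label{thm-gap}
Let $Q$ be a connected quiver with $n\ge3$ vertices. There is $c>0$ such that for all large $D$ and $R$
\begin{enumerate}
\item either $\A(Q)$ is of finite type, or $V_Q(D)\ge c(\log D)^{2n-4}$;
\item either $Q$ is mutation-finite, or $N_Q(R)\ge c(\log R)^{2n-4}$.
\end{enumerate}
\end{theorem}

For an acyclic quiver, the non-initial cluster variables correspond bijectively to the indecomposable representations without self-extensions, and denominator vectors correspond to dimension vectors~\cite{CK}. These dimension vectors are the real Schur roots.

\begin{corollary}\label{cor-schur}
Let $Q$ be an acyclic quiver with $n\ge3$ vertices and at least three arrows between any two of them. The number of real Schur roots of height at most $D$ is asymptotic to $C(\log D)^{2n-3}$ for some $C>0$.
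\end{corollary}

\begin{remark}
The bound $3$ on the weights cannot be lowered: a double arrow in an acyclic quiver already gives linearly many real Schur roots. For classes containing single or double arrows we prove only the lower bounds of Theorem~\ref{thm-gap}. For $N_Q$ we obtain the order of growth, but not an asymptotic formula.
\end{remark}

\begin{remark}
We build on two earlier ideas. The first is Warkentin's notion of a fork~\cite{W}; see~\cite{FN} for related tools. The second is the description of real Schur roots by simple curves, conjectured by Lee and Lee~\cite{LL} and proved by Felikson and Tumarkin~\cite{FT} for acyclic quivers with weights at least $2$. Curves attached to forks appear in~\cite{EJLN}. Proposition~\ref{bijection} is a statement of this kind. We prove it directly, in a form that keeps track of lengths.
\end{remark}

The proof goes as follows. In Section~\ref{sec-quivers} we extend forks to a class of quivers that contains almost all mutations of an expanding quiver. Far from the initial seed, the logarithms of the weights change under mutation almost linearly. In Section~\ref{sec-curves} we identify this linear model with a Euclidean algorithm on measured laminations of the sphere with $n+1$ punctures. The space of these laminations has dimension $2n-4$. Mutation sequences correspond to simple closed curves of one topological type, which we count by Mirzakhani's theorem.

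Section~\ref{sec-size} compares $\log\den x$ with the length of the curve of $x$. Rough bounds give Theorem~\ref{thm-gap} (Section~\ref{sec-gap}). For Theorem~\ref{thm-main} we restart the comparison at deeper and deeper seeds, as Zagier does for the Markov tree, and show that the curves on which it never becomes accurate are negligible (Section~\ref{sec-main}). Coefficients are discussed in Section~\ref{sec-coeff}.

\section{Quivers and denominators}\label{sec-quivers}

Throughout, $n\ge3$ and $d=2n-4$. The weight of a pair $\{i,j\}$ is denoted by $\beta(i,j)$.

\subsection{Quasi-forks}\label{sec-forks}
A vertex $k$ \emph{separates} $i$ and $j$ if $i\to k\to j$ or $j\to k\to i$. The mutation $\mu_k$ reverses the arrows at $k$ and otherwise changes only the separated pairs. If $i\to k\to j$, the number of arrows from $i$ to $j$ becomes
\[
\beta(i,k)\beta(k,j)\pm\beta(i,j).
\]
The sign is negative when $i,k,j$ form an oriented triangle, and a negative result means arrows from $j$ to $i$.

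Call an oriented triangle \emph{expanding} if each of its weights is at most half the product of the other two. A quiver is thus expanding if and only if its weights are at least $3$ and all its oriented triangles are expanding.

\begin{definition}
A quiver $G$ with all weights at least $3$ is a \emph{quasi-fork with tip $r$} if
\begin{enumerate}
\item its \emph{front} $F=\{a: r\to a\}$ and its \emph{back} $B=\{z: z\to r\}$ are nonempty;
\item for $a\in F$ and $z\in B$ we have $a\to z$ and $\beta(a,z)>\max(\beta(r,a),\beta(r,z))$;
\item every oriented triangle not containing $r$ is expanding.
\end{enumerate}
It is \emph{transitive} if every oriented triangle contains $r$.
\end{definition}

A \emph{fork} in the sense of~\cite{W} is defined like a transitive quasi-fork, except that weights equal to $2$ are allowed.

\begin{lemma}\label{closure}
Suppose that either {\rm(a)} $G$ is a quasi-fork with tip $r$ and $k\ne r$, or {\rm(b)} $G$ is expanding and $k$ is neither a sink nor a source. Then $\mu_kG$ is a quasi-fork with tip $k$, and the new weight of each pair separated by $k$ satisfies
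\begin{equation}\label{eq-step}
\max\bigl(\tfrac12\beta(i,k)\beta(k,j),\,\beta(i,j)\bigr)\le\beta'(i,j)\le\beta(i,k)\beta(k,j)+\beta(i,j).
\end{equation}
In case {\rm(a)} the number of arrows strictly increases. Moreover, in that case each strongly connected component of $\mu_kG\setminus k$ with more than one vertex lies in a strongly connected component of $G\setminus r$ and contains no pair separated by $k$.
\end{lemma}

\begin{proof}
Let $I=\{i:i\to k\}$ and $O=\{j:k\to j\}$. In case (a) we may assume $k\in F$, reversing all arrows if necessary. Then $r\in I$ and $B\subset O$, so $r$ is a source of the subquiver on $I$. In both cases $I$ and $O$ are nonempty.

Let $i\in I$ and $j\in O$. If $i\to j$, then~\eqref{eq-step} is clear. Otherwise it suffices to show that $\beta(i,j)\le\frac12\beta(i,k)\beta(k,j)$. This holds by assumption unless we are in case (a) and $i=r$. Then $j\in B$ and
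\[
\beta(r,j)<\beta(k,j)\le\tfrac13\beta(r,k)\beta(k,j).
\]
This also shows that $\beta(r,j)$ strictly increases for $j\in B$.

Hence all arrows of $\mu_kG$ between $I$ and $O$ go from $I$ to $O$. Since the weights are at least $3$, \eqref{eq-step} gives condition (2) for $\mu_kG$. An oriented cycle of $\mu_kG\setminus k$ lies in $I$ or in $O$, where nothing has changed, and in case (a) it avoids $r$. This gives condition (3) and the last statement.
\end{proof}

Given a tip $r$, a \emph{word} is a sequence $w=k_1\dots k_m$ of vertices with $k_j\ne k_{j-1}$ for all $j$, where $k_0=r$. We write $w|j$ for its prefix of length $j$, and put $G_w=\mu_{k_m}\cdots\mu_{k_1}G$. By Lemma~\ref{closure}, $G_w$ is a quasi-fork with tip $k_m$. It is transitive if $G$ is, or if every vertex occurs in $w$, or if every pair is separated at some step of $w$.

\subsection{Denominators}
Write a cluster variable as $x=P/\prod x_i^{d_i(x)}$, where the polynomial $P$ is not divisible by any initial variable $x_i$. Then $\den x=\sum_i\max(d_i(x),0)$. If the cluster $(y_1,\dots,y_n)$ is mutated at $k$, the vectors $\dd=(d_i)$ satisfy~\cite[Section~7]{FZ4}
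\begin{equation}\label{eq-d}
\dd(y_k')+\dd(y_k)=\max\Bigl(\sum_{j\to k}\beta(j,k)\dd(y_j),\ \sum_{k\to j}\beta(j,k)\dd(y_j)\Bigr),
\end{equation}
with the maximum taken componentwise.

\begi{theorem}[\cite{CL}]\label{caoli}
The seeds containing a given cluster variable form a connected subgraph of the exchange graph. If $x$ is a cluster variable and $x\ne x_i$, then $d_i(x)\ge0$, with equality when $x$ and $x_i$ lie in a common cluster.
\end{theorem}

\begin{lemma}\label{den-step}
For every $j\ne k$,
\[
\beta(j,k)\den y_j-\den y_k\ \le\ \den y_k'\ \le\ 1+\sum_{l\ne k}\beta(l,k)\den y_l .
\]
\end{lemma}

\begin{proof}
Let $J$ be the set of $i$ such that $x_i$ is not among the $y_l$. By Theorem~\ref{caoli}, $d_i(y_l)\ge0$ for $i\in J$ and $d_i(y_l)\le0$ for $i\notin J$. So $\den y_l=\sum_{i\in J}d_i(y_l)$. Summing~\eqref{eq-d} over $i\in J$ gives the lower bound. For the upper bound, note also that if $i\notin J$, then $d_i(y_k')\le-d_i(y_k)$, which is $1$ if $y_k=x_i$ and $0$ otherwise.
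\end{proof}

Call a sequence of mutations \emph{reduced} if consecutive mutations are at different vertices. For a nonempty reduced sequence $w$ starting at the initial seed, let $t_w$ be the resulting seed and $x_w$ the variable created at the last step.

\begin{lemma}\label{den-grow}
Let $\mathcal W$ be the set of all nonempty reduced sequences with first letter in a given set. Suppose that the initial quiver and the quivers of all $t_w$, $w\in\mathcal W$, have all weights at least $3$. Then the following hold.
\begin{enumerate}
\item If $w\in\mathcal W$ ends with $r$ and $(y_1,\dots,y_n)$ is the cluster of $t_w$, then $\den x_w\ge1$ and $\den x_w\ge\frac12\beta(r,j)\den y_j$ for all $j\ne r$.
\item The variables $x_w$, $w\in\mathcal W$, are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After one mutation the new variable has $\den=1$ and all others have $\den=0$. Suppose the claim holds for $w$, and let $k\ne r$. Put $S=\max_{j\ne k}\beta(j,k)\den y_j$. Then $S\ge3\den y_r\ge2\den y_k$, so Lemma~\ref{den-step} gives $\den y_k'\ge S/2$.

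(2) By (1), $x_w$ has strictly the largest denominator in its cluster. Suppose that $x_w=x_{w'}$ with $w\ne w'$ and $|w|+|w'|$ minimal. Consider the seeds $t_{wu}$, where $u$ is reduced and avoids the last letter of $w$. This family is closed under all mutations that keep $x_w$. By Theorem~\ref{caoli} it contains every seed containing $x_w$, and in particular $t_{w'}$. In $t_{wu}$ the variable $x_w$ has the largest denominator only if $u$ is empty. So $t_w$ and $t_{w'}$ agree up to relabeling.

Mutating at $x_w$, we see that the two preceding seeds agree as well. Comparing their largest denominators and using minimality, we find that $w$ and $w'$ differ only in the last letter. But then their clusters are different, a contradiction.
\end{proof}

\section{Frames and simple closed curves}\label{sec-curves}

\subsection{The linear model}
A \emph{frame} $s=(r;a_1,\dots,a_{n-1};p)$ consists of a vertex $r$, the \emph{tip}, an ordering of the other vertices, the \emph{list}, and an integer $1\le p\le n-2$. Its two \emph{sides} are the \emph{front} $\{a_1,\dots,a_p\}$ and the \emph{back} $\{a_{p+1},\dots,a_{n-1}\}$. For $k=a_m$ define two nonempty ordered sets by
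\[
\begin{array}{lll}
I=(r,a_1,\dots,a_{m-1}),&O=(a_{m+1},\dots,a_{n-1})&\text{if }m\le p,\\[2pt]
I=(a_1,\dots,a_{m-1}),&O=(a_{m+1},\dots,a_{n-1},r)&\text{if }m>p.
\end{array}
\]
Let $sk$ be the frame with tip $k$, front $I$ and back $O$. The pairs \emph{separated} by $k$ are those with one vertex in $I$ and the other in $O$. Iterating, we obtain a frame $sw$ for every word $w$.

For a function $\ell$ on pairs, put
\[
(M_k\ell)(i,j)=\ell(i,k)+\ell(k,j)\qquad(i\in I,\ j\in O),
\]
and $M_k\ell=\ell$ on all other pairs. For $w=k_1\dots k_m$ put $M_w=M_{k_m}\cdots M_{k_1}$ and
\[
h_w=M_w\one,\qquad \Lambda_\ell(w)=\sum_{j=1}^m\bigl(M_{w|j-1}\ell\bigr)(k_{j-1},k_j).
\]
Here $\one$ is the constant function $1$; real numbers are also regarded as constant functions. Both $M_w\ell$ and $\Lambda_\ell(w)$ are linear and monotone in $\ell$, and $\Lambda_\one(w)\ge|w|$. By a \emph{metric} we mean a positive function on pairs that satisfies the triangle inequality.

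\begin{lemma}\label{metric}
The maps $M_k$ send metrics to metrics. If $k$ is not the tip of $sw$, then
\[
h_w(i,j)\le h_w(i,k)+h_w(k,j)-1\qquad\text{for distinct }i,j,k.
\]
\end{lemma}

\begin{proof}
If $\ell$ is a metric, then $M_k\ell$ is obtained by gluing the metric spaces $I\cup\{k\}$ and $O\cup\{k\}$ at $k$.

We claim that $h_w(i,j)=h_w(i,l)+h_w(l,j)$ is possible only if $l$ is the tip and $i,j$ lie on different sides. This is true for the empty word. Suppose it is true for $w$. Of the two sets $I\cup\{k\}$ and $O\cup\{k\}$, the one containing the tip meets only one side. So all triangle inequalities within either set are strict. After gluing, equality can then occur only for $l=k$ with $i,j$ separated by $k$. This proves the claim, and the lemma follows since $h_w$ is integer-valued.
\end{proof}

In particular, $h_w(i,j)$ increases by at least $1$ each time the pair is separated.

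\subsection{Chord diagrams}
Place the vertices on a circle in the cyclic order $(r,a_1,\dots,a_{n-1})$, and let $\Sigma_s$ be the plane with these points removed. It is a sphere with $n+1$ punctures, one of which is $\infty$. A \emph{diagram} for $s$ is a nonnegative function $\xi$ on pairs whose support consists of chords that do not cross in the interior of the disc. We write $\langle\ell,\xi\rangle=\sum_e\ell(e)\xi(e)$ and $|\xi|=\langle\one,\xi\rangle$.

Suppose that $\xi$ is integral and its total value at each vertex is even. Draw $\xi(e)$ parallel strands along each chord $e$. At each vertex, join the first strand to the last, the second to the next to last, and so on, passing behind the puncture. The result is a multicurve.

These are the usual normal coordinates. Indeed, $n$ loops based at $\infty$ cut $\Sigma_s$ into $n$ once-punctured monogons and an ideal $n$-gon, and $\xi(i,j)$ counts the arcs joining the $i$th and $j$th sides of the $n$-gon. A component parallel to $\infty$ occurs exactly when $\xi$ contains all $n$ chords between cyclically consecutive vertices.

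Thus the space $\ML$ of compactly supported measured laminations on $\Sigma_s$ is identified with the set of diagrams that miss at least one of these $n$ chords (see~\cite{PH} for background). This is a cone complex of dimension $d$. The Thurston measure $\m$ is a positive multiple of Lebesgue measure on each $d$-dimensional cone, and it vanishes on smaller cones.

Let $C(s)\subset\ML$ be the set of diagrams in which the tip is joined to at most one of the two sides. It is a union of closed cones, at least one of which has dimension $d$. The adjoint $M_k^*$ of $M_k$ replaces each chord $ij$ separated by $k$ with the two chords $ik$ and $kj$.

\begin{lemma}\label{slide}
The map $M_k^*$ is a bijection from $C(sk)$ onto the set of diagrams for $s$ with no chord between $I$ and $O$, and this set lies in $C(s)$. On $C(sk)$, the map $M_k^*$ is induced by a homeomorphism $\Sigma_{sk}\to\Sigma_s$ fixing $\infty$.
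\end{lemma}

\begin{proof}
The cyclic order of $s$ is $(k,O,I)$, and that of $sk$ is $(k,I,O)$. Slide $k$ across the disc to the gap between the end of $O$ and the beginning of $I$.

Let $\xi$ be a multicurve with no chord between $I$ and $O$. Suppose it has $\alpha$ strands from $k$ to $I$ and $\alpha'$ strands from $k$ to $O$. The outermost $\min(\alpha,\alpha')$ strands of these two groups are joined to each other behind $k$. When $k$ slides away, they straighten into nested chords between $I$ and $O$. The remaining $|\alpha-\alpha'|$ strands are joined among themselves and follow $k$. We obtain a diagram $\xi'\in C(sk)$ with $M_k^*\xi'=\xi$.

Conversely, let $\xi'\in C(sk)$. Its chords between $I$ and $O$ are nested and do not cross the chords at $k$. Hence $M_k^*\xi'$ is a diagram for $s$, and the procedure above recovers $\xi'$ from it. The same rule applies to real diagrams, by homogeneity and continuity.

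Finally, one of $I,O$ contains $r$, and the other contains a whole side of $s$. So $r$ is not joined to that side.
\end{proof}

We use these homeomorphisms to identify all $\Sigma_{sw}$ with $\Sigma_s$, and put $C_w=M_w^*C(sw)$. These sets are closed, and $C_{wk}\subset C_w\subset C(s)$.

\subsection{Counting words}
Call a simple closed curve \emph{big} if it encloses exactly $n-1$ of the vertices. If some vertex is not an endpoint of any chord of a big curve, then the curve is the boundary of a neighborhood of the convex hull of the other vertices. Let $\pi_s\in C(s)$ be the big curve missing the tip. Its diagram is the closed polygon $a_1a_2\dots a_{n-1}a_1$. Put
\[
\gamma_w=M_w^*\pi_{sw}\in C_w.
\]

\begin{proposition}\label{bijection}
The map $w\mapsto\gamma_w$ is injective, and its image contains all but at most $n$ of the big curves in $C(s)$.
\end{proposition}

\begin{proof}
We prove the following by induction on $|w|$, for all frames at once. The diagram $\gamma_w$ contains all chords $a_ia_{i+1}$; each of $a_1$ and $a_{n-1}$ is joined to the tip or to a vertex on the opposite side; and if $w$ is nonempty, then $\gamma_w$ contains the chord $rk_1$.

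This is clear for $\pi_s$. Let $w=kw'$. By symmetry we may assume that $k$ is in the front. The list of $sk$ is the list of $s$ with $k$ removed and $r$ put first. Apply $M_k^*$ to $\gamma_{w'}$. The chords between consecutive members of the list of $sk$ produce $ra_1$ and all $a_ia_{i+1}$. The first member $r$ is joined to $k$ or to $O$, which produces $rk$. The last member $a_{n-1}$ is joined to $k$ or to $I$, which produces $ka_{n-1}$. This proves the claim.

So $w$ is empty exactly when $\gamma_w$ has no chord at $r$. Otherwise, by Lemma~\ref{slide}, $k_1$ is the last vertex of the list joined to $r$ if $r$ is joined to the front, and the first one if $r$ is joined to the back. Thus $\gamma_w$ determines $k_1$. Since $M_{k_1}^*$ is injective on $C(sk_1)$, it determines $w$ by induction.

It remains to show that a big curve $\xi\in C(s)$ with a chord at every vertex has the form $\gamma_w$. We use induction on $|\xi|$. Suppose that $r$ is joined only to the front, the other case being symmetric, and let $k$ be the last vertex joined to $r$. There is no chord from $r$ to $O$, and a chord from $I\setminus\{r\}$ to $O$ would cross $rk$. So $\xi=M_k^*\xi'$ for a big curve $\xi'\in C(sk)$.

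If $k$ were not joined to $O$ in $\xi$, no chord would connect $I\cup\{k\}$ with $O$, and $\xi$ would be disconnected. So $k$ is joined to both $I$ and $O$, which gives $|\xi'|<|\xi|$. Every vertex other than $k$ has a chord in $\xi'$. If $k$ has one too, we apply the induction hypothesis. Otherwise $\xi'=\pi_{sk}$.
\end{proof}

If $w$ is nonempty, then $\ell'=M_w\ell$ satisfies $\ell'(a,z)=\ell'(a,r)+\ell'(r,z)$, where $r$ is the tip of $s'=sw$ and $a,z$ lie on different sides. For $k$ in the front of $s'$ this gives, in the notation of $s'$,
\begin{align*}
\langle M_k\ell',\pi_{s'k}\rangle-\langle\ell',\pi_{s'}\rangle
&=\ell'(r,a_1)+\ell'(a_{n-1},k)+\ell'(k,r)-\ell'(a_{n-1},a_1)\\
&=2\ell'(r,k).
\end{align*}
The same holds for $k$ in the back. Since $\langle\ell,\gamma_w\rangle=\langle M_w\ell,\pi_{sw}\rangle$, we obtain
\begin{equation}\label{eq-length}
\langle\ell,\gamma_w\rangle=2\Lambda_\ell(w)+O(1),
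\end{equation}
where the implied constant depends only on $\ell$ and $s$. Also,
\begin{equation}\label{eq-max}
\max h_w\le|\gamma_w|\le(n-1)\max h_w .
\end{equation}
Indeed, $|\gamma_w|$ is the perimeter of the list of $sw$ in the metric $h_w$, and the distance from the tip to any vertex is at most some distance between the two sides.

The big curves form finitely many orbits of the mapping class group. So Mirzakhani's equidistribution theorem takes the following form.

\begin{theorem}[\cite{M}]\label{mirz}
There is $c_n>0$ such that the measures $L^{-d}\sum_{\gamma\ \mathrm{big}}\delta_{\gamma/L}$ on $\ML$ converge weakly to $c_n\m$ as $L\to\infty$.
\end{theorem}

\begin{corollary}\label{count}
For every frame $s$ and every positive function $\ell$ there is $c(s,\ell)>0$ such that
\[
\#\{w:\Lambda_\ell(w)\le L\}\sim c(s,\ell)L^d.
\]
\end{corollary}

\begin{proof}
The set $\{\xi\in C(s):\langle\ell,\xi\rangle\le2\}$ is compact, has positive measure, and has boundary of measure zero. Apply Theorem~\ref{mirz}, Proposition~\ref{bijection} and~\eqref{eq-length}.
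\end{proof}

Call an infinite word \emph{complete} if it separates every pair infinitely often.

\begin{lemma}\label{null}
The union of the sets $\bigcap_mC_{\omega|m}$ over all incomplete infinite words $\omega$ has measure zero.
\end{lemma}

\begin{proof}
Let $\iota$ denote the geometric intersection number. Almost every $\xi\in\ML$ has $\iota(\xi,c)>0$ for all essential simple closed curves $c$. Such a $\xi$ is minimal and filling, and every nonzero $\lambda$ with $\iota(\lambda,\xi)=0$ has the same support as $\xi$. Suppose that such a $\xi$ lies in all $C_{\omega|m}$, with $\omega$ incomplete.

A doubled chord $2e$ belongs to $C(s')$ for every frame $s'$. It represents the essential curve surrounding $e$, and it is fixed by $M_k^*$ unless $k$ separates $e$. Some pair is separated by $\omega$ only finitely often. So for all large $m$ one and the same curve $c$ is a doubled chord of the frame $s(\omega|m)$.

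Let $c_m$ be the doubled chord of this frame on which $h_{\omega|m}$ is largest. Then $|c_m|=2\max h_{\omega|m}\to\infty$ by Lemma~\ref{metric}. Let $\lambda\ne0$ be a limit point of $c_m/|c_m|$. The numbers $\iota(c_m,c)$ are bounded. Write $\xi=M_{\omega|m}^*\xi_m$. Then $|\xi_m|\le|\xi|$, so the numbers $\iota(c_m,\xi)$, computed in the frame $s(\omega|m)$, are bounded too. Hence $\iota(\lambda,\xi)=0$ and $\iota(\lambda,c)=0$. This is impossible, since $\lambda$ has the same support as $\xi$.
\end{proof}

\section{Weights and denominators along a word}\label{sec-size}

\subsection{Adapted frames}
A frame $s$ is \emph{adapted} to a quasi-fork $G$ with tip $r$ if it has the same tip, front and back, and every arrow between different strongly connected components of $G\setminus r$ points forward in the list. It is \emph{adapted to $(G,w)$} if $s(w|j)$ is adapted to $G_{w|j}$ for all $0\le j\le|w|$. In that case the pairs separated at each step are the same for the frames and for the quivers.

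\begin{lemma}\label{adapted}
For every word $w$ there is a frame adapted to $(G,w)$. If $G$ is transitive, one frame serves for all words.
\end{lemma}

\begin{proof}
Every quasi-fork has an adapted frame, which is unique in the transitive case. So it suffices to show that each frame $s'$ adapted to $\mu_kG$ equals $sk$ for some $s$ adapted to $G$.

Assume $r\to k$, the other case being symmetric, and let $I,O$ be as in the proof of Lemma~\ref{closure}. The vertex $r$ is a source of $\mu_kG\setminus k$, so it is first in the list of $s'$. Delete it, and insert $k$ between $I$ and $O$.

Let $x\to y$ be an arrow between different strongly connected components of $G\setminus r$. We claim that $x$ precedes $y$ in the new list. This is clear if one of them is $k$, or if $x\in I$ and $y\in O$. The case $x\in O$, $y\in I$ is impossible, since it gives a cycle through $k$. If both lie in $I$ or both in $O$, then the arrow persists in $\mu_kG$ and joins different components by Lemma~\ref{closure}. So $x$ precedes $y$ in $s'$, which proves the claim.

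In particular, the front of $G$ precedes its back. The resulting frame $s$ is adapted to $G$, and $sk=s'$.
\end{proof}

The objects $M_w$, $h_w$ and $\Lambda_\ell(w)$ depend only on which pairs are separated at each step. They are therefore defined for every quasi-fork $G$, independently of the choice of an adapted frame. The same is true of completeness.

\subsection{Weights}
Let $\beta_w$ be the weight function of $G_w$. Define $U_w$ by $U_\varnothing=\log\beta$ and
\[
U_{wk}(i,j)=\max\bigl(U_w(i,k)+U_w(k,j),\,U_w(i,j)\bigr)
\]
for the pairs separated by $k$, leaving the other values unchanged.

\begin{lemma}\label{weights}
Let $G$ be a quasi-fork. Choose $E\ge0$ such that $U_\varnothing+E$ is a metric, and put $\kappa=\log(2\max\beta)$. For all words $w$ and $uw$ we have
\begin{enumerate}
\item $|\log\beta_w-U_w|\le(h_w-1)\log2$;
\item $h_w\log\frac32+\log2\le\log\beta_w\le\kappa h_w$;
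\item $U_w+E$ is a metric;
\item $M_wU_u\le U_{uw}\le M_w(U_u+E)$, where $M_w$ is taken for $G_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k$ separate $i$ and $j$. By~\eqref{eq-step}, $\log\beta_{wk}(i,j)$ differs by at most $\log2$ from the maximum of $\log\beta_w(i,k)+\log\beta_w(k,j)$ and $\log\beta_w(i,j)$. By induction and Lemma~\ref{metric}, each of these two numbers differs from the corresponding expression in $U_w$ by at most $(h_{wk}(i,j)-2)\log2$. This proves (1).

The recursion defining $U_w$ is monotone, dominates $M_k$, and agrees with $M_k$ on metrics. Hence (3) implies (4). For the same reason $U_w\le h_w\log\max\beta$, which together with (1) gives the upper bound in (2). The lower bound in (2) follows by induction from $\beta'(i,j)/2\ge(\beta(i,k)/2)(\beta(k,j)/2)$.

(3) Write $U=U_w$ and $U'=U_{wk}$. We must show that $U'(i,j)\le U'(i,l)+U'(l,j)+E$. Since $U'\ge U$, we may assume $i\in I$ and $j\in O$. The case $l=k$ is immediate. By symmetry let $l\in I$. Then
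\begin{align*}
U(i,k)+U(k,j)&\le U(i,l)+\bigl(U(l,k)+U(k,j)\bigr)+E,\\
U(i,j)&\le U(i,l)+U(l,j)+E.
\end{align*}
Taking the maximum of these two inequalities proves (3).
\end{proof}

\subsection{Denominators}
Let $t$ be a seed whose quiver is a quasi-fork $G$ with tip $r$. From now on $t_w$ denotes the seed obtained from $t$ by the word $w$, and $x_w$ is its variable at the tip. Denominators are still taken with respect to the initial seed. We call the family $(t_w)$ a \emph{branch with quiver $G$} if all quivers of the mutation class have weights at least $3$ and $t$ is reached from the initial seed by a reduced sequence ending with $r$.

\begin{lemma}\label{den-word}
Let $\Delta$ be the maximum of $1$ and the values of $\den$ on the cluster of $t$.
\begin{enumerate}
\item If $\ell$ is a metric and $\log\beta_w\le M_w\ell$ for all $w$, then
\[
\log\den x_w\le\log\Delta+\max\ell+\Lambda_{\ell+\log n}(w).
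\]
\item If $(t_w)$ is a branch, then $\Delta=\den x_\varnothing$ and
\[
\log\den x_w\ge\log\Delta+\sum_{j=1}^{|w|}\log\bigl(\beta_{w|j-1}(k_{j-1},k_j)/2\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) follows from Lemma~\ref{den-grow}(1).

For (1), put $\ell_w=M_w\ell$, with $\ell_w(i,i)=0$, and
\[
A_w=\log\Delta+\max\ell+\Lambda_\ell(w)+|w|\log n.
\]
We claim that the cluster $(y_j)$ of $t_w$, with tip $r'$, satisfies
\[
\log\max(1,\den y_j)\le A_w-\ell_w(r',j)\qquad\text{for all }j.
\]
This is clear for the empty word. Assume it for $w$ and let $k\ne r'$. The triangle inequality for $\ell_w$ gives
\[
\log\max(1,\den y_j)+\ell_w(k,j)\le A_w+\ell_w(r',k)=A_{wk}-\log n .
\]
This proves the claim for $wk$ and $j\ne k$. By Lemma~\ref{den-step} it also gives $\den y_k'\le e^{A_{wk}}$, which is the claim for $j=k$. Taking $j=r'$ and using $|w|\le\Lambda_\one(w)$, we obtain (1).
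\end{proof}

\section{The lower bounds}\label{sec-gap}

\begin{proposition}\label{quiver-count}
Let $G$ be a quasi-fork. The number of isomorphism classes of quivers $G_w$ with at most $R$ arrows is $\asymp(\log R)^d$.
\end{proposition}

\begin{proof}
Let $s$ be adapted to $(G,w)$. By Lemma~\ref{weights}(2), \eqref{eq-length} and~\eqref{eq-max}, the logarithm of the number of arrows of $G_w$ is $\asymp1+\Lambda_\one(w)$. There are finitely many frames, so Lemma~\ref{adapted} and Corollary~\ref{count} give the upper bound.

For the lower bound we may pass to a descendant and assume that $G$ is transitive. Corollary~\ref{count} then gives $\asymp(\log R)^d$ words. Different words give different labeled quivers. Indeed, by Lemma~\ref{closure} the number of arrows increases strictly along a word. So for nonempty $w$ the tip is the only vertex at which mutation decreases this number, and we can read $w$ backwards from $G_w$. Each isomorphism class contains at most $n!$ labeled quivers.
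\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
Suppose first that $Q$ is mutation-infinite. Warkentin~\cite{W} proved that every connected mutation-infinite quiver is mutation-equivalent to a fork, and that mutating a fork at a vertex $k$ other than the tip gives a fork with tip $k$.

In such a mutation each separated pair acquires weight at least $3$, by condition (2) in the definition, and all other weights are unchanged. Any given pair $\{i,j\}$ can be separated in at most two steps: make $i$ the tip, and then mutate at a vertex on the side opposite to $j$. Hence the mutation class contains a transitive quasi-fork $G$. Proposition~\ref{quiver-count} now gives (2).

Let $t$ be a seed with quiver $G$. By Lemma~\ref{den-grow}(2), applied with $t$ as the initial seed, the variables $x_w$ with $w\ne\varnothing$ are pairwise distinct. Return to the original initial seed. Lemmas~\ref{weights}(2) and~\ref{den-word}(1), with $\ell=\kappa$, give
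\[
\log\den x_w\le(\kappa+\log n)\Lambda_\one(w)+O(1).
\]
So (1) follows from Corollary~\ref{count}.

It remains to prove (1) when $Q$ is mutation-finite and $\A(Q)$ is not of finite type. All weights in the class are then at most $2$ (see~\cite[Section~2]{FSTT}), and by~\cite{FZ2} some quiver in the class has a double arrow. Mutating alternately at its two ends produces cluster variables $z_1,z_2,\dots$. They are pairwise distinct, because setting the other variables of the cluster equal to $1$ gives the cluster variables of the Kronecker quiver.

The weights are bounded and the other variables do not change. So~\eqref{eq-d} gives
\[
d_i(z_{m+1})-2d_i(z_m)+d_i(z_{m-1})\le C
\]
for a constant $C$. Hence $\den z_m=O(m^2)$ and $V_Q(D)\ge c\sqrt D$, which is more than required.
\end{proof}

\section{Growth of expanding cluster algebras}\label{sec-main}

Let $Q$ and $Q_*$ be as in Theorem~\ref{thm-main}. In the $n$-regular tree of seeds, fix a vertex with quiver $Q_*$. Call the \emph{core} the set of vertices reached from it by mutations at sinks and sources. These mutations change neither the weights nor the oriented triangles. So the core carries only finitely many quivers, all of them expanding.

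A quiver without zero weights has at most one source and at most one sink, and mutation moves a source to the end of the ordering of strongly connected components. Hence the core is a finite path if $Q_*$ has an oriented cycle. If $Q_*$ is acyclic, the core is a line, infinite in both directions, along which the quivers repeat with period $n$.

By Lemma~\ref{closure}, every quiver outside the core is a quasi-fork, and mutation at its tip leads towards the core. In particular, all weights in the class are at least $3$. By Lemma~\ref{den-grow}, the non-initial cluster variables correspond bijectively to the nonempty reduced sequences starting at the initial seed.

\subsection{One branch}
Fix a quasi-fork $G$ that is the quiver of some branch. For a word $w$, let $f^-(w)$ and $f^+(w)$ be the infimum and the supremum of
\[
\log\den x_w-\log\den x_\varnothing
\]
over all branches with quiver $G$. Lemmas~\ref{weights}(2) and~\ref{den-word} give
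\begin{equation}\label{eq-rough}
\log\tfrac32\cdot\Lambda_\one(w)\le f^-(w)\le f^+(w)\le\kappa+(\kappa+\log n)\Lambda_\one(w).
\end{equation}

For $0<\varepsilon<1$, call a word $u$ \emph{$\varepsilon$-good} if $G_u$ is transitive and there are a positive function $\ell$ and a constant $C$ such that
\[
(1-\varepsilon)\Lambda_\ell(w)-C\le f^-(uw)\le f^+(uw)\le(1+\varepsilon)\Lambda_\ell(w)+C
\]
for all words $w$ of $G_u$. Here $\Lambda_\ell$ is taken for $G_u$.

\begin{lemma}\label{good}
Every complete infinite word has an $\varepsilon$-good prefix.
\end{lemma}

\begin{proof}
Choose $K$ with $\varepsilon\log K\ge1+\log2n$. By completeness and Lemmas~\ref{metric} and~\ref{weights}(2), there is a prefix $u_1$ such that $G_{u_1}$ is transitive and all its weights are at least $K$.

Apply Lemma~\ref{weights} to $G_{u_1}$, and let $E$, $U$ and $h$ refer to this quiver. Using completeness again, choose a longer prefix $u=u_1u_2$ such that $h=h_{u_2}$ satisfies $h\ge E$ on all pairs. Put $\ell=U_{u_2}$. Then $\ell\ge h\log K$. Parts (1) and (4) of Lemma~\ref{weights} give, for every word $w$ of $G_u$,
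\[
M_w(\ell-h\log2)\le\log\beta_{uw}\le M_w(\ell+E+h\log2).
\]
The function $\ell+E+h\log2$ is a metric, by part (3) of that lemma and Lemma~\ref{metric}.

Apply Lemma~\ref{den-word} to the branch starting at $t_u$. It shows that $\log\den x_{uw}-\log\den x_u$ lies between
\[
\Lambda_{\ell-(h+1)\log2}(w)\qquad\text{and}\qquad\Lambda_{\ell+E+h\log2+\log n}(w)+C,
\]
where $C$ does not depend on $w$ or on the branch. Both subscripts differ from $\ell$ by at most $(1+\log2n)h\le\varepsilon\ell$. Finally, $\log\den x_u-\log\den x_\varnothing$ lies in the bounded interval $[0,f^+(u)]$.
\end{proof}

\begin{proposition}\label{branch}
There is $C_G>0$ such that both functions
\[
N^\pm(L)=\#\{w:f^\pm(w)\le L\}
\]
are asymptotic to $C_GL^d$.
\end{proposition}

\begin{proof}
We have $N^+\le N^-$. By~\eqref{eq-rough}, Lemma~\ref{adapted} and Corollary~\ref{count}, $N^-(L)=O(L^d)$. Counting only the extensions of one word $u$ with $G_u$ transitive, we obtain in the same way $\liminf N^+(L)/L^d>0$.

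Fix $\varepsilon$ and $m$. Let $\mathcal G_m$ be the set of $\varepsilon$-good words of length at most $m$ with no $\varepsilon$-good proper prefix. Let $\mathcal B_m$ be the set of words of length $m$ with no $\varepsilon$-good prefix. Every word of length at least $m$ extends exactly one element of $\mathcal G_m\cup\mathcal B_m$.

For $u\in\mathcal G_m$, let $s_u$ be the frame adapted to $G_u$, and let $\ell_u$ be a function as in the definition of a good word. Put $S_m=\sum_{u\in\mathcal G_m}c(s_u,\ell_u)$. By Corollary~\ref{count},
\begin{equation}\label{eq-sandwich}
\liminf_{L\to\infty}\frac{N^+(L)}{L^d}\ge\frac{S_m}{(1+\varepsilon)^d},\qquad
\limsup_{L\to\infty}\frac{N^-(L)}{L^d}\le\frac{S_m}{(1-\varepsilon)^d}+\eta_m .
\end{equation}
Here $\eta_m$ is the upper limit of $L^{-d}$ times the number of words $w$ that extend an element of $\mathcal B_m$ and have $f^-(w)\le L$.

We claim that $\eta_m\to0$. For a frame $s$ adapted to $G$, let $Z_m^s$ be the union of the sets $C_u$ over those $u\in\mathcal B_m$ for which $s$ is adapted to $(G,u)$. The cones $Z_m^s$ are closed and decrease with $m$.

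Let $w$ be one of the words counted by $\eta_m$, and choose $s$ adapted to $(G,w)$. Then $\gamma_w\in Z_m^s$, and $|\gamma_w|\le C'(L+1)$ by~\eqref{eq-length} and~\eqref{eq-rough}, with $C'$ depending only on $n$. The pair $(s,\gamma_w)$ determines $w$ by Proposition~\ref{bijection}. So Theorem~\ref{mirz} gives
\[
\eta_m\le c_n\sum_s\m\bigl(\{\xi\in Z_m^s:|\xi|\le C'+1\}\bigr).
\]

By K\"onig's lemma, a point of $\bigcap_mZ_m^s$ lies in $\bigcap_mC_{\omega|m}$ for an infinite word $\omega$ that has no $\varepsilon$-good prefix and such that $s$ is adapted to all $(G,\omega|m)$. This word is incomplete by Lemma~\ref{good}. Hence $\bigcap_mZ_m^s$ has measure zero by Lemma~\ref{null}, and the claim follows.

Letting $m\to\infty$ in~\eqref{eq-sandwich}, we obtain
\[
\limsup_{L\to\infty}\frac{N^-(L)}{L^d}\le\Bigl(\frac{1+\varepsilon}{1-\varepsilon}\Bigr)^d\liminf_{L\to\infty}\frac{N^+(L)}{L^d}.
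\]
Since $\varepsilon$ is arbitrary, the proposition is proved.
\end{proof}

Thus a branch with quiver $G$ and with $\log\den x_\varnothing=\delta$ contains between $N^+(L-\delta)$ and $N^-(L-\delta)$ variables $x_w$ with $\log\den x_w\le L$. These bounds are uniform in the branch.

\subsection{Summing over branches}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The mutation class consists of finitely many core quivers and the descendants of finitely many quasi-forks. So the statement about $N_Q$ follows from Proposition~\ref{quiver-count}.

Put $L=\log D$. Remove from the tree of seeds the smallest subtree containing the core and the initial vertex. Each remaining component is a branch.

If $Q_*$ has an oriented cycle, the removed subtree is finite. So there are finitely many branches, and Proposition~\ref{branch} gives (1).

Let $Q_*$ be acyclic. Apart from finitely many seeds and finitely many branches, the tree consists of two half-lines of the core, directed away from the initial seed, with $n-2$ branches attached to each of their vertices. Let $t_1,t_2,\dots$ be one of these half-lines.

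For large $j$ the cluster of $t_j$ contains no initial variable, so its denominator vectors are nonnegative. At a sink or source,~\eqref{eq-d} then becomes
\[
\den y_k'=\sum_{l\ne k}\beta(l,k)\den y_l-\den y_k .
\]
So every $n$ steps multiply the vector $(\den y_1,\dots,\den y_n)$ by a fixed matrix. By the Jordan normal form, the logarithm of its largest entry is $\theta j+o(j)$ for some $\theta$. Lemma~\ref{den-grow}(1) gives $\theta\ge\log\frac32>0$.

By Lemmas~\ref{den-step} and~\ref{den-grow}(1), each branch attached to $t_j$ has $\delta=\theta j+o(j)$. The sum of the constants $C_G$ over these branches is periodic in $j$; let $\overline C>0$ be its mean value. The uniform bounds above show that these branches contribute
\[
(1+o(1))\,\overline C\sum_{1\le j\le L/\theta}(L-\theta j)^d\ \sim\ \frac{\overline C}{\theta(d+1)}\,L^{d+1}
\]
variables. The half-line itself contributes $O(L)$ variables. Adding the contributions of the two half-lines gives (2).
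\end{proof}

Corollary~\ref{cor-schur} is the case $Q=Q_*$ of Theorem~\ref{thm-main}(2), since an acyclic quiver has no oriented triangles.

\section{Coefficients}\label{sec-coeff}

The function $N_Q$ involves no cluster variables. In studying $V_Q$ we used only the recurrence~\eqref{eq-d}, Theorem~\ref{caoli}, and the specialization to the Kronecker quiver in Section~\ref{sec-gap}. The recurrence does not involve coefficients~\cite{FZ4}, and Theorem~\ref{caoli} holds with coefficients~\cite{CL}. In the specialization, frozen variables can be set equal to $1$ as well. Hence Theorems~\ref{thm-main} and~\ref{thm-gap} hold for cluster algebras of geometric type with mutable quiver $Q$, with denominators taken in the mutable variables.

\end{document}
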